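\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\frq}[1]{{#1}^{[q]}}
\newcommand{\red}[1]{#1_{\mathrm{red}}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\hR}{\widehat{R}}
\DeclareMathOperator{\eh}{e}
\DeclareMathOperator{\ehk}{e_{HK}}
\DeclareMathOperator{\Minh}{Minh}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Hilbert--Kunz equimultiplicity]{Hilbert--Kunz equimultiplicity without uniform convergence}
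\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smirnov characterized Hilbert--Kunz equimultiple ideals by a multiplicity formula, by specialization, and by colon capturing for tight closure. We give a short proof of this theorem, in which uniform convergence is replaced by three elementary inequalities for the difference between colength and multiplicity. We also show that, for non-excellent rings, one implication of the original statement needs an additional hypothesis.
\end{abstract}

\maketitle

\section*{Introduction}

A subvariety is equimultiple at a point when the singularity at that point, as measured by multiplicity, is no worse than the singularity at its generic point. For Hilbert--Samuel multiplicity this condition is well understood, and it can be expressed through the analytic spread or through integral closures of powers (\cite{Lipman}).

In characteristic $p>0$ there is a finer measure of singularity. Let $(R,\mf m)$ be a local ring of dimension $d$ and let $\mf a$ be an $\mf m$-primary ideal. Write $\lambda$ for length, and write $\frq{\mf a}$ for the ideal generated by the $q$th powers of the elements of $\mf a$, where $q=p^e$. Monsky (\cite{Monsky}) proved that the Hilbert--Kunz multiplicity
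\[
\ehk(\mf a)=\lim_{q\to\infty}\frac{\lambda(R/\frq{\mf a})}{q^{d}}
\]
exists. Its equimultiplicity theory is due to Smirnov (\cite{Smirnov}), who used it to show that Hilbert--Kunz multiplicity may take infinitely many values on one variety.

The proof in \cite{Smirnov} rests on the uniform convergence of a double sequence of colengths, which permits an interchange of limits. The later exposition \cite{Invitation}, which treats primes of dimension one, also goes through uniform convergence. Polstra and Smirnov (\cite{PolstraSmirnov}) have an elementary argument for a related criterion, but it requires the ring to be strongly F-regular. The purpose of this note is to prove the general theorem with no interchange of limits.

\subsection*{Overview of the results}
Let $\Minh(I)$ be the set of primes $P\supseteq I$ with $\dim R/P=\dim R/I$. We keep the labels that the conditions have in \cite[Theorem~2]{Smirnov}.

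\begin{maintheorem}\label{main}
Let $(R,\mf m)$ be a formally equidimensional local ring of characteristic $p>0$, let $I$ be a proper ideal, and let $r=\dim R/I$. For a system of parameters $\x=x_1,\dots,x_r$ modulo $I$, put $J=(\x)$ and
\[
\sigma(\x)=\sum_{P\in\Minh(I)}\ehk(JR/P)\ehk(IR_P).
\]
Consider the following conditions.
\begin{enumerate}
\item[(b)] $\ehk(I+J)=\sigma(\x)$.
\item[(c)] There is a system of parameters $\x$ modulo $I$ which is part of a system of parameters of $R$ and satisfies $\sigma(\x)=\ehk(IR/J)$ if $r<\dim R$, or $\sigma(\x)=\ehk(J)$ if $r=\dim R$.
\item[(d)] $x_i$ is regular modulo $(\frq{(I,x_1,\dots,x_{i-1})})^*$ for all $1\le i\le r$ and all $q$.
\end{enumerate}
Then:
\begin{enumerate}
\item[(i)] {\rm (b)} for some $\x$, {\rm (b)} for every $\x$, and {\rm (c)} are equivalent.
\item[(ii)] If $\red R$ has a test element, then {\rm (d)} for some $\x$ implies {\rm (b)}.
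\item[(iii)] If $\mf a^*=(\mf a\hR)^*\cap R$ for all ideals $\mf a$, then {\rm (b)} implies {\rm (d)} for every $\x$.
\end{enumerate}
In particular, all these conditions are equivalent if $R$ is excellent and equidimensional, or if $R$ is formally unmixed with a completely stable test element.
\end{maintheorem}

In \cite{Smirnov} the equivalence is stated for two classes of rings. The first is the class of excellent equidimensional rings, which Theorem~\ref{main} covers in full. The second is the class of formally unmixed rings with a \emph{locally} stable test element. For these rings (i) and (ii) apply with no further assumption, but \emph{the remaining implication {\rm (b)} $\Rightarrow$ {\rm (d)} is false as stated} (Proposition~\ref{counterexample}). The cause is that the length criterion of Hochster and Huneke is quoted in \cite{Smirnov} without its hypothesis on completion. Part (iii) applies to every ring of the second class for which the quoted criterion is true (Remark~\ref{coverage}).

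\subsection*{The structure of the paper}
The two sides of (b) are the normalized limits of the colength and of the multiplicity of $x_1^q,\dots,x_r^q$ on $R/\frq I$. We subtract these two numbers \emph{before} taking the limit. Their difference is a sum of nonnegative terms indexed by colon modules, and Section~\ref{inequalities} reads off three inequalities from this sum. In Section~\ref{theory} the first inequality gives (b) $\Rightarrow$ (d). The second gives independence of parameters and (c) $\Rightarrow$ (b). The third leads from colon capturing to both (b) and (c). Section~\ref{applications} recovers the main application of \cite{Smirnov}.

No result of \cite{Smirnov} is used, but several of its ideas are. These are the passage to the components of the completion, the use of the length criterion together with Krull's intersection theorem, and the choice of parameters in general position with respect to a test element. The sum of colon terms goes back to Auslander and Buchsbaum (\cite{AB}). Asymptotic vanishing of colength minus multiplicity is the defining property of Ma's weakly lim Cohen--Macaulay sequences. Our first inequality, and the method of exchanging one parameter at a time, both appear in the proof of \cite[Proposition~2.6]{Ma}.

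\section{Preliminaries}

Rings are Noetherian of characteristic $p>0$, modules are finitely generated, and $q,q'$ are powers of $p$, including $1$. We write $R^\circ$ for the complement of the union of the minimal primes of $R$.

A local ring is formally equidimensional if its completion is equidimensional. Formally unmixed rings and excellent equidimensional rings have this property, and it implies that $\dim R_P+\dim R/P=\dim R$ for every prime $P$ (\cite[\S 31]{Matsumura}).

\subsection{Tight closure}
An element $u$ lies in $\mf a^*$ if there is $c\in R^\circ$ with $cu^q\in\frq{\mf a}$ for all large $q$. This holds if and only if it holds modulo every minimal prime (\cite[Proposition~10.1.2]{BH}). In particular, $\mf a^*$ is the preimage of $(\mf a\red R)^*$.

An element $c\in R^\circ$ is a \emph{test element} if $u\in\mf a^*$ always implies $cu^q\in\frq{\mf a}$ for all $q$. It is \emph{locally stable} if it is a test element in every $R_P$, and \emph{completely stable} if it is also one in every $\widehat{R_P}$. A test element kills the nilradical, so a formally unmixed ring that has one is reduced.

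\begin{theorem}[{\cite[Theorem~6.1]{HH94}}]\label{test}
Let $R$ be a reduced excellent local ring. There is $c\in R^\circ$ with $R_c$ regular, and some power of any such $c$ is a completely stable test element.
\end{theorem}

If $R$ is local and $\red R$ has a completely stable test element $c$, then
\begin{equation}\label{descent}
\mf a^*=(\mf a\hR)^*\cap R\quad\text{for all ideals }\mf a.
\end{equation}
Indeed, $R^\circ\subseteq\hR^\circ$ gives one inclusion. If $u$ is in the right-hand side, then $cu^q\in\frq{\mf a}\widehat{\red R}\cap\red R=\frq{\mf a}\red R$ for all $q$, which gives the other. Thus the last sentence of Theorem~\ref{main} follows from (i)--(iii).

\subsection{Tight closure and Hilbert--Kunz multiplicities}
Let $(R,\mf m)$ be local of dimension $d$, let $\mf a$ be $\mf m$-primary, and let $N$ be a module. By \cite{Monsky}, the limit
\[
\ehk(\mf a;N)=\lim_{q\to\infty}q^{-d}\lambda(N/\frq{\mf a}N)
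\]
exists and is additive on short exact sequences. Comparison with ordinary powers shows that $\lambda(N/\frq{\mf a}N)=O(q^{\dim N})$, and that $\ehk(\mf a;N)>0$ exactly when $\dim N=d$. The Hilbert--Kunz multiplicity of an ideal of $R/P$, $R/J$ or $R_P$ is always normalized by the dimension of that ring. We need the length criterion only for complete domains.

\begin{theorem}[{\cite[Theorem~8.17]{HH90}}]\label{criterion}
Let $D$ be a complete local domain of dimension $d$, let $\mf a$ be primary to its maximal ideal, and let $u\in D$. If $\lambda(\frq{(\mf a,u)}/\frq{\mf a})=o(q^d)$, then $u\in\mf a^*$.
\end{theorem}

\subsection{Basic properties of multiplicities}
Let $\x=x_1,\dots,x_r$ be elements of $\mf m$ such that $M/\x M$ has finite length. Put
\[
\eh(\x;M)=\lim_{n\to\infty}\frac{r!}{n^{r}}\lambda(M/(\x)^nM),
\]
which is $\lambda(M)$ when $r=0$. We use the following standard facts (\cite[\S 4.7]{BH}, \cite[\S 14]{Matsumura}).
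\begin{enumerate}
\item[(M1)] $\eh(\x;-)$ is additive on short exact sequences, and $\eh(\x;M)$ is the sum of $\eh(\x;R/P)\lambda(M_P)$ over the primes $P\supseteq\Ann M$ with $\dim R/P=r$.
\item[(M2)] $\eh(\x;M)=\eh(x_2,\dots,x_r;M/x_1M)-\eh(x_2,\dots,x_r;0:_Mx_1)$.
\item[(M3)] $\eh(x_1^{n_1},\dots,x_r^{n_r};M)=n_1\cdots n_r\eh(\x;M)$.
\item[(M4)] If $\y=y_1,\dots,y_r$ and $(\x)\subseteq(\y)+\Ann M$, then $\eh(\y;M)\le\eh(\x;M)$.
\end{enumerate}
By (M1), the kernel and the cokernel of an endomorphism of $M$ have the same multiplicity. Finally, the Hilbert--Kunz and Hilbert--Samuel multiplicities of a parameter ideal agree (\cite{Lech}).

\section{Three inequalities}\label{inequalities}

Keep the notation above, with $r\ge1$, and set
\[
\chi_1(\x;M)=\lambda(M/\x M)-\eh(\x;M).
\]
This number does not depend on the order of $\x$ and does not change under completion. Write $\x^q=x_1^q,\dots,x_r^q$, $\x_{>i}=x_{i+1},\dots,x_r$, and $M_i=M/(x_1,\dots,x_i)M$. Applying (M2) $r$ times gives the formula of Auslander and Buchsbaum:
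\begin{equation}\label{AB}
\chi_1(\x;M)=\sum_{i=1}^r\eh(\x_{>i};0:_{M_{i-1}}x_i).
\end{equation}

\begin{lemma}\label{three}
In this setting the following hold.
\begin{enumerate}
\item $\chi_1(\x;M)\ge\lambda(0:_{M_{r-1}}x_r)\ge0$.
\item If $y\in\mf m$ and $x_r^n\in(x_1,\dots,x_{r-1},y)+\Ann M$, then
\[
\chi_1(x_1,\dots,x_{r-1},y;M)\le n\,\chi_1(\x;M).
\]
In particular, $\chi_1(\x^q;M)\le q^r\chi_1(\x;M)$.
\item If $c\in R$ kills $0:_{M_{i-1}}x_i^\infty$ for every $i$, then $\chi_1(\x;M)\le r\,\lambda(M/(c,\x)M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The terms of \eqref{AB} are nonnegative, and the last one is $\lambda(0:_{M_{r-1}}x_r)$.

(2) We compare \eqref{AB} for the two sequences term by term. For $i<r$ both terms are multiplicities of the same module $L=0:_{M_{i-1}}x_i$. It is killed by $(x_1,\dots,x_i)+\Ann M$, so (M4) and (M3) give
\[
\eh(x_{i+1},\dots,x_{r-1},y;L)\le\eh(x_{i+1},\dots,x_{r-1},x_r^n;L)=n\eh(\x_{>i};L).
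\]
For $i=r$ we have $0:_{M_{r-1}}y\subseteq0:_{M_{r-1}}x_r^n$, and the latter module has length at most $n\lambda(0:_{M_{r-1}}x_r)$. For the final assertion, replace the $x_i$ by $x_i^q$ one at a time.

(3) Fix $i$ and let $K=0:_{M_{i-1}}x_i^\infty$. Since $x_i$ is nilpotent on $K$, the multiplicity of $\x_{>i}$ on $K$ is defined. Since $K\cap x_iM_{i-1}=x_iK$, the module $K/x_iK$ embeds in $M_i$, and its image lies in $0:_{M_i}c$. We pass twice from a kernel to a cokernel and bound the $i$th term of \eqref{AB}:
\begin{align*}
\eh(\x_{>i};0:_Kx_i)=\eh(\x_{>i};K/x_iK)&\le\eh(\x_{>i};0:_{M_i}c)\\
&=\eh(\x_{>i};M_i/cM_i)\le\lambda(M/(c,\x)M).
\end{align*}
The last step is (1) if $i<r$, and is an equality if $i=r$.
\end{proof}

\section{Equimultiplicity theory}\label{theory}

Let $R$ and $I$ be as in Theorem~\ref{main}, and put $d=\dim R$ and $h=d-r$. Then $\dim R_P=h$ for all $P\in\Minh(I)$. If $r=0$, all three conditions hold trivially, so we assume that $r\ge1$.

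\subsection{The defect}
Let $\x$ be a system of parameters modulo $I$, let $J=(\x)$, and let $N$ be a module. By (M1),
\[
\sigma(\x;N):=\sum_{P\in\Minh(I)}\eh(\x;R/P)\ehk(IR_P;N_P)=\lim_{q\to\infty}\frac{\eh(\x;N/\frq IN)}{q^h}.
\]
This is additive in $N$, and $\sigma(\x;R)=\sigma(\x)$. Define the \emph{defect}
\begin{equation}\label{delta}
\delta(I,\x;N):=\ehk(I+J;N)-\sigma(\x;N)=\lim_{q\to\infty}\frac{\chi_1(\x^q;N/\frq IN)}{q^d},
\end{equation}
where the second equality uses (M3). Condition (b) says that $\delta(I,\x;R)=0$.

The defect is additive in $N$ by its first description. By the second, it is nonnegative and unchanged under completion. It vanishes when $\dim N<d$, because then $\ehk(I+J;N)=0$. Each minimal prime occurs in every prime filtration of $R$ and of $\red R$, so
\begin{equation}\label{components}
\delta(I,\x;R)=0\iff\delta(I,\x;R/\mf p)=0\text{ for all primes }\mf p\iff\delta(I,\x;\red R)=0.
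\end{equation}

If $h>0$ and $\x$ is also part of a system of parameters of $R$, then $\dim R/J=h$, and we define
\begin{equation}\label{deltaprime}
\delta'(I,\x;N):=\ehk(IR/J;N/JN)-\sigma(\x;N)=\lim_{q\to\infty}\frac{\chi_1(\x;N/\frq IN)}{q^h}.
\end{equation}
For $h>0$, condition (c) says that $\delta'(I,\x;R)=0$ for some $\x$. The number $\delta'$ is unchanged under completion. It is subadditive on short exact sequences, since colengths are subadditive and $\sigma$ is additive. Lemma~\ref{three}(2) gives
\begin{equation}\label{compare}
0\le\delta(I,\x;N)\le\delta'(I,\x;N).
\end{equation}

\begin{lemma}\label{independence}
If $\delta(I,\x;N)=0$ for one system of parameters $\x$ modulo $I$, then $\delta(\frq I,\y;N)=0$ for every $q$ and every system of parameters $\y$ modulo $I$.
\end{lemma}

\begin{proof}
By \eqref{delta}, $\delta(\frq I,\x^q;N)=q^d\delta(I,\x;N)$, so it is enough to show that $\delta(I,\y;N)=0$.

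Any two systems of parameters are joined by a chain of systems in which neighbors differ in one entry. Indeed, by prime avoidance there is $z$ that completes both $x_1,\dots,x_{r-1}$ and $y_1,\dots,y_{r-1}$ to systems of parameters modulo $I$, and we apply induction to $R/(I,z)$. So we may assume that $\y=x_1,\dots,x_{r-1},y$.

Choose $n$ with $x_r^n\in(I,\y)$. Then $(x_r^q)^n\in\frq I+(\y^q)$ for all $q$, so Lemma~\ref{three}(2) and \eqref{delta} give $\delta(I,\y;N)\le n\,\delta(I,\x;N)=0$.
\end{proof}

\subsection{Main results}
We now turn the vanishing of the defect into a statement about colon ideals.

\begin{proposition}\label{key}
Suppose that $R$ is complete and satisfies {\rm (b)} for some system of parameters modulo $I$. Let $D=R/\mf p$ for a minimal prime $\mf p$, and let $c$ be a test element of $D$. Then for every system of parameters $\x$ modulo $I$, every $q$, and every $1\le i\le r$, the ideal $\mf a=(\frq I,x_1,\dots,x_{i-1})D$ satisfies
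\[
c\,(\mf a:_Dx_i^\infty)\subseteq\mf a.
\]
\end{proposition}

\begin{proof}
By \eqref{components} and Lemma~\ref{independence} we may replace $I$ by $\frq I$. Thus $\mf a=(I,x_1,\dots,x_{i-1})D$, and $\delta(I,\y;D)=0$ for every system of parameters $\y$ modulo $I$.

Let $u\in\mf a:_Dx_i^\infty$, and let $n$ be any integer with $ux_i^n\in\mf a$. Move $x_i$ to the last position by taking
\[
\y=x_1,\dots,x_{i-1},\ x_{i+1}^n,\dots,x_r^n,\ x_i^n.
\]
Put $\mf b=(I,y_1,\dots,y_{r-1})D$ and $\mf b'=(I,\y)D$. Then $uy_r\in\mf b$, so $u^q\in\frq{\mf b}:y_r^q$ for all $q$. By Lemma~\ref{three}(1),
\[
\lambda\left(\frac{\frq{(\mf b',u)}}{\frq{\mf b'}}\right)
\le\lambda\left(\frac{\frq{(\mf b,u)}}{\frq{\mf b}}\right)
\le\lambda\left(\frac{\frq{\mf b}:y_r^q}{\frq{\mf b}}\right)
\le\chi_1(\y^q;D/\frq ID)=o(q^d).
\]
Theorem~\ref{criterion} shows that $u\in(\mf b')^*$, and hence $cu\in\mf b'\subseteq\mf a+\mf m^nD$. This holds for all large $n$, so $cu\in\mf a$ by Krull's intersection theorem.
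\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{independence}, (b) does not depend on $\x$. By \eqref{delta}, it holds for $I$ if and only if it holds for $I\hR$.

\smallskip
\emph{{\rm (d)} $\Rightarrow$ {\rm (b)}, when $\red R$ has a test element $c$.}
Let $\mf a=(I,x_1,\dots,x_{i-1})\red R$. By (d), $\frq{\mf a}:x_i^\infty$ is contained in $(\frq{\mf a})^*$, so $c$ multiplies it into $\frq{\mf a}$. Lemma~\ref{three}(3) gives
\[
\chi_1(\x^q;\red R/\frq I\red R)\le r\,\lambda\bigl(\red R/(c,\frq{(I+J)})\bigr)=O(q^{d-1}).
\]
Hence $\delta(I,\x;\red R)=0$, and (b) follows from \eqref{components}.

\smallskip
\emph{{\rm (b)} $\Rightarrow$ {\rm (d)}, when \eqref{descent} holds.}
Let $\mf a=(I,x_1,\dots,x_{i-1})$ and suppose that $ux_i\in(\frq{\mf a})^*$. There is $c'\in R^\circ$ such that $c'u^{q'}x_i^{q'}\in\mf a^{[qq']}$ for all large $q'$. Let $D$ be the quotient of $\hR$ by a minimal prime, and let $c$ be a test element of $D$. Proposition~\ref{key}, applied to $I^{[qq']}$ and $\x^{qq'}$, gives $cc'u^{q'}\in\mf a^{[qq']}D$. Since $cc'\ne0$ in $D$, we get $u\in(\frq{\mf a}D)^*$. This holds for every $D$, so $u\in(\frq{\mf a}\hR)^*\cap R=(\frq{\mf a})^*$.

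\smallskip
\emph{{\rm (b)} $\Leftrightarrow$ {\rm (c)}, when $h>0$.}
By \eqref{compare}, (c) implies (b). Assume (b), and take a prime filtration of $\hR$ with factors $D_1,\dots,D_s$. Let $c_j$ be a test element of $D_j$ if $\dim D_j=d$, and let $c_j=0$ otherwise. In both cases $\dim D_j/(c_j)\le d-1$.

Choose $x_1,\dots,x_r\in\mf m$ successively, so that $x_i$ avoids the non-maximal minimal primes over $(x_1,\dots,x_{i-1})$ in each of the rings $\hR$, $\hR/I\hR$ and $D_j/(c_j)$. This is possible because none of these finitely many primes contains $\mf m$. Then $\x$ is a system of parameters modulo $I$, it is part of a system of parameters of $R$, and $\dim D_j/(c_j,\x)\le h-1$ for all $j$.

Lemma~\ref{three}(3) applies to $D_j/\frq ID_j$, $\x$ and $c_j$. This follows from Proposition~\ref{key} if $\dim D_j=d$, and is trivial if $c_j=0$. Therefore
\[
\chi_1(\x;D_j/\frq ID_j)\le r\,\lambda\bigl(D_j/(c_j,\x,\frq I)\bigr)=O(q^{h-1}).
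\]
So $\delta'(I\hR,\x;D_j)=0$ for all $j$. By subadditivity, $\delta'(I,\x;R)=\delta'(I\hR,\x;\hR)=0$.

\smallskip
\emph{{\rm (b)} $\Leftrightarrow$ {\rm (c)}, when $h=0$.}
Since $\sigma(\x)\le\ehk(I+J)\le\ehk(J)$, (c) implies (b). Assume (b), and let $\mf p$ be a minimal prime of $R$. By \eqref{components}, $\sigma(\x;R/\mf p)=\ehk(I+J;R/\mf p)>0$, so $\mf p$ is contained in some $P\in\Minh(I)$. As $\dim R/P=d$, we have $\mf p=P\supseteq I$. Thus $I$ is nilpotent, $\x$ is a system of parameters of $R$, and $\ehk(J)=\ehk(I+J)=\sigma(\x)$.
\end{proof}

\subsection{Non-excellent rings}
The proof is complete, and it remains to explain the hypothesis in (iii).

\begin{remark}\label{coverage}
In \cite{Smirnov}, the proof of (b) $\Rightarrow$ (d) uses the following property of $R$: if $\mf b\subseteq\mf b'$ are $\mf m$-primary and $\ehk(\mf b)=\ehk(\mf b')$, then $\mf b'\subseteq\mf b^*$. Every local ring with this property and a test element $c$ satisfies \eqref{descent}.

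To see this, let $\mf a$ be a proper ideal and $u\in(\mf a\hR)^*\cap R$. Put $\mf b=\mf a+\mf m^n$. Then $u\in(\mf b\hR)^*$, so $\ehk(\mf b)=\ehk((\mf b,u))$ by \cite[Theorem~8.17(a)]{HH90} applied in $\hR$. Hence $u\in\mf b^*$, and $cu^q\in\frq{\mf a}+\mf m^n$ for all $q$ and $n$. Krull's intersection theorem gives $u\in\mf a^*$.

Also, Theorem~\ref{main} applied to $\hR$ shows that (b), (c) and (d) are equivalent in \emph{every} formally equidimensional local ring, provided that the tight closures in (d) are taken in $\hR$.
\end{remark}

Loepp and Rotthaus (\cite{LR}) showed that tight closure need not commute with completion, and Loepp and Simpson (\cite{LS}) constructed weakly F-regular rings that are not Cohen--Macaulay. The next example is of their kind. We verify it directly, because we need it to be formally unmixed and we need to control its localizations.

\begin{proposition}\label{counterexample}
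There is a formally unmixed local domain $R$ in which $1$ is a locally stable test element, and in which $I=0$ satisfies {\rm (b)} but does not satisfy {\rm (d)} for any system of parameters.
\end{proposition}

\begin{proof}
Let
\[
T=\mathbb F_p[[t,a_1,a_2,b_1,b_2]]/\bigl((a_1,a_2)\cap(b_1,b_2)\bigr),\qquad Q=(a_1,a_2,b_1,b_2)T.
\]
The ring $T$ is reduced and equidimensional. It is not Cohen--Macaulay, since the parameters $t,a_1-b_1,a_2-b_2$ have colength $3$ and multiplicity $2$.

We use the following case of \cite[Theorem~3.1]{CL}: if $Q$ is a non-maximal prime of a complete local ring $T$ containing a field, and $Q$ contains all associated primes of $T$, then $T$ is the completion of a local domain $R$ with $Q\cap R=0$. In our case such an $R$ is formally unmixed and is not Cohen--Macaulay.

Let $0\ne c\in R$. Since $c\notin Q$, some monomial $t^j$ occurs in $c$. For $q>j$, define a continuous $\mathbb F_p$-linear map $\varphi\colon T\to T$ by $\varphi(t^j\mu^q)=\mu$ for every nonzero monomial $\mu$, and by $\varphi=0$ on all other monomials. Then $\varphi(f^qg)=f\varphi(g)$, as one checks on monomials, and $\varphi(c)$ is a unit. Consequently, for $u\in R$ and an ideal $\mf a$ of $R$, the relation $cu^q\in\frq{\mf a}$ implies $u\in\mf aT\cap R=\mf a$.

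If we only know that $cu^q\in\frq{\mf a}R_P$, then $c(su)^q\in\frq{\mf a}$ for some $s\notin P$, and so $u\in\mf aR_P$. Thus all ideals of all $R_P$ are tightly closed, and $1$ is a locally stable test element.

For $I=0$, condition (b) reads $\ehk(J)=\ehk(J)$. Condition (d) with $q=1$ would make a system of parameters of $R$ a regular sequence, which is impossible.
\end{proof}

\section{Applications}\label{applications}

We recover the results of \cite{Smirnov} on the values of Hilbert--Kunz multiplicity on the Brenner--Monsky hypersurface (\cite{BM}). Put $g_\alpha=z^4+xyz^2+(x^3+y^3)z+\alpha x^2y^2$.

\begin{theorem}[\cite{MonskyQP}]\label{quartics}
Let $K$ be an algebraically closed field of characteristic $2$ and let $0\neq\alpha\in K$. If $\alpha$ is transcendental over $\mathbb F_2$, then $K[[x,y,z]]/(g_\alpha)$ has Hilbert--Kunz multiplicity $3$. If $\alpha$ is algebraic, the multiplicity is $3+4^{-m(\alpha)}$, where $m(\alpha)$ is the degree over $\mathbb F_2$ of a root of $X^2+X+\alpha$.
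\end{theorem}

\begin{corollary}[\cite{Smirnov}]
Let $F=\overline{\mathbb F}_2$, $A=F[x,y,z,t]/(g_t)$, $P=(x,y,z)$, and $\mf m_\alpha=(P,t-\alpha)$. Then $\ehk(PA_P)=3$, while
\[
3<\ehk(\mf m_\alpha A_{\mf m_\alpha})\le3+4^{-m(\alpha)}\quad\text{for all }0\ne\alpha\in F.
\]
Hence Hilbert--Kunz multiplicity takes infinitely many values on $\Spec A$, the locus where it is at most $3$ is not open, and the locus where it equals $3$ is not locally closed.
\end{corollary}

\begin{proof}
The ring $A_P$ is the local ring at the origin of $g_t=0$ over $F(t)$, so its multiplicity is $3$ by Theorem~\ref{quartics}. Work in the three-dimensional domain $R=A_{\mf m_\alpha}$ with $I=PR$ and the parameter $w=t-\alpha$. Here $h=2$, $\sigma(w)=3$, and
\[
\delta(I,w;R)=\ehk(\mf m_\alpha R)-3,\qquad\delta'(I,w;R)=4^{-m(\alpha)}.
\]
By \eqref{compare}, it remains to exclude $\delta(I,w;R)=0$.

Since $A_{xy}\cong F[x,y,z]_{xy}$ is regular, some power $c$ of $xy$ is a test element of $R$. Also $\dim R/(c,w)=1$, because $g_\alpha$ is monic in $z$. If the defect vanished, (d) would give $c\,(\frq I:w^\infty)\subseteq\frq I$ for all $q$. Lemma~\ref{three}(3) would then give $\chi_1(w;R/\frq I)=O(q)$, so $\delta'(I,w;R)=0$, a contradiction.

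The remaining claims hold because $m(\alpha)$ is unbounded, and because a locally closed set containing $P$ contains all but finitely many $\mf m_\alpha$.
\end{proof}

\section{Open problems}

The argument above does not address the question, raised in \cite{Smirnov}, of finding a Hilbert--Kunz analogue of analytic spread. It also leaves the following point undecided.

\begin{question}
Does (d) imply (b) in every formally equidimensional local ring, without assuming that $\red R$ has a test element?
\end{question}

\end{document}
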